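\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathscr M}
\title{Free energy and freezing in multi-index random assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
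\maketitle

\begin{abstract}
We determine the limiting free energy and the ground state of the $k$-index random assignment problem for every $k\ge3$, when the costs have a Gaussian, Laplace or similar left tail. The free energy has a closed form up to an explicit inverse temperature and is linear beyond it. For these cost laws this proves the freezing transition predicted by Martin, M\'ezard and Rivoire, including in three dimensions. The same formula holds for every regular hypergraph with small codegrees and an asymptotically maximal number of perfect matchings, so it also covers Latin squares and Steiner triple systems. We deduce the exponential growth rate of the number of near-optimal solutions.
\end{abstract}

\section{Introduction}
Given a $q\times q\times q$ array of costs, the \emph{axial} assignment problem asks for the cheapest set of cells that meets every axis-parallel plane once. The \emph{planar} problem asks for the cheapest set that meets every axis-parallel line once, that is, for the cheapest Latin square. Both are NP-hard, and both are special cases of the following problem. Let $G_n=(V,E)$ be a $k$-uniform hypergraph on $kn$ vertices with set of perfect matchings $\sM_n$. Give the edges independent copies $C_e$ of a random cost $C$, and find
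\[
 \min_{M\in\sM_n}\sum_{e\in M}C_e .
\]

For $k=2$ the replica-symmetric cavity method is exact. Aldous \cite{Al} and W\"astlund \cite{Wa} proved this for the optimum, and Shkrob \cite{Sh} recently proved it for the free energy at every temperature. For $k\ge3$, Martin, M\'ezard and Rivoire \cite{MMR04,MMR05} predicted a different picture. The replica-symmetric entropy reaches zero at a positive temperature, the system freezes there, and the optimum equals the replica-symmetric energy at that temperature. We prove this picture for all $k\ge3$ for a class of costs that includes the Gaussian and Laplace laws, the two examples proposed for further study in \cite{Sh}.

Fix $k\ge3$. We let $n\to\infty$ along any sequence, and assume that
\begin{gather}
 G_n\text{ is $D$-regular, and any two vertices share at most $\delta D$ edges, where }\delta=\delta_n\to0,\label{eq:host}\\
 |\sM_n|\ge\bigl((1-o(1))De^{1-k}\bigr)^n.\label{eq:count}
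\end{gather}
Condition \eqref{eq:host} forces $D\to\infty$. Under \eqref{eq:host}, the count \eqref{eq:count} is the largest possible \cite{Lu}. The main examples are as follows.
\begin{itemize}
\item The axial problem with $k$ indices has $n=q$, $D=q^{k-1}$ and $|\sM_n|=(q!)^{k-1}$.
\item Latin squares of order $q$ have $k=3$, $n=q^2$, $D=q$ and $|\sM_n|\ge(q!)^{2q}q^{-q^2}$ \cite[Chapter~17]{vLW}.
\item Steiner triple systems of order $q\equiv1,3\pmod 6$ have $k=3$, $n=q(q-1)/6$, $D=q-2$ and $|\sM_n|=((1+o(1))q/e^2)^{q^2/6}$ \cite{Ke}.
\end{itemize}

We assume that $\E|C|<\infty$, and that the distribution function $F$ of $C$ has a continuous positive density $f$ near $-\infty$ with
\begin{equation}\label{eq:tail}
 f(s)/F(s)\sim c|s|^{\theta-1},\qquad s\to-\infty,
\end{equation}
for some $c>0$ and $\theta\ge1$. This holds for Gaussian, Laplace and logistic costs. It also holds when $-C$ is exponential or Gumbel, which gives maximum-weight problems. Define $b_n$ by $F(b_n)=1/D$, and put
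\[
 a_n=\frac{F(b_n)}{f(b_n)},\qquad x_e=\frac{C_e-b_n}{a_n},\qquad \cC_n(M)=\frac1n\sum_{e\in M}x_e .
\]
The rescaled costs at a vertex converge to a Poisson process of intensity $e^x\dd x$. Its Boltzmann weights $e^{-\la x}$ are summable exactly when $\la>1$. For such $\la$, the partition function, pressure and Gibbs measure are
\[
 \cZ_n(\la)=\sum_{M\in\sM_n}e^{-\la n\cC_n(M)},\qquad p_n(\la)=\frac1n\log\cZ_n(\la),\qquad \mu_{\la,n}(M)=\frac{e^{-\la n\cC_n(M)}}{\cZ_n(\la)} .
\]

\section*{Main Results}
Let $\gamma$ be Euler's constant and $\psi=\Gamma'/\Gamma$. For $0<\al<1$ set
\begin{equation}\label{eq:Phi}
 \Phi(\al)=\log\Gamma(1-\al)-(k-1)\log\Gamma(1+\al)+k\gamma(1-\al)-(k-1).
\end{equation}
Its derivative is $\sS(\al)=\sH(\al)-(k-1)\sB(\al)$, where
\[
 \sH(\al)=\psi(1)-\psi(1-\al)=\sum_{j\ge1}\frac{\al}{j(j-\al)},\qquad
 \sB(\al)=\psi(1+\al)-\psi(1)=\sum_{j\ge1}\frac{\al}{j(j+\al)} .
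\]
The ratio $\sH/\sB$ increases strictly from $1$ to $\infty$. Hence $\sS$ has a unique zero $\al_c\in(0,1)$, where it changes sign from negative to positive. Put $\la_c=1/\al_c$.

\begin{thm}[Free energy and ground state]\label{thm:main}
Let $k\ge3$ and assume \eqref{eq:host}, \eqref{eq:count} and \eqref{eq:tail}. For every $\la>1$, the pressure $p_n(\la)$ converges in $L^1$ to
\[
 p(\la)=\begin{cases}\la\,\Phi(1/\la),&1<\la\le\la_c,\\ \la\,\Phi(\al_c),&\la\ge\la_c.\end{cases}
\]
Moreover, $\min_{M\in\sM_n}\cC_n(M)$ converges in $L^1$ to $m_\star:=-\Phi(\al_c)=-\min_{(0,1)}\Phi$.
\end{thm}

\begin{remark}
The first branch is the replica-symmetric prediction. Let $(\eta_i)$ be a Poisson process of intensity $e^x\dd x$. The cavity equation $\mathcal H\stackrel{\mathrm d}=(\sum_ie^{-\la\eta_i}\mathcal H_{i,1}\cdots\mathcal H_{i,k-1})^{-1}$ is solved by a multiple of the reciprocal of a positive $(1/\la)$-stable variable. For this solution,
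\[
 -k\,\E\log\mathcal H-(k-1)\int_{\mathbb R}\E\log(1+e^{-\la x}\mathcal H_1\cdots\mathcal H_k)\,e^x\dd x=\la\Phi(1/\la).
\]
The left side is the $k$-index analogue of the formula in \cite{Sh}. We do not use this equation in the proof. For $k=2$ the function $\sS$ is positive on $(0,1)$, so the formula shows no freezing.
\end{remark}

For $k=3$ one finds $\la_c\approx2.29$ and $m_\star\approx0.325$. Inserting the usual expansions of $a_n$ and $b_n$ gives the following.

\begin{cor}[Three-dimensional problems]
Let $k=3$ and $L=\log D$. Consider the axial problem, Latin squares or Steiner triple systems, with $n$ and $D$ as above. With standard Gaussian costs,
\[
 \frac1n\min_{M\in\sM_n}\sum_{e\in M}C_e=-\sqrt{2L}+\frac{\log L+\log4\pi+2m_\star+o(1)}{2\sqrt{2L}} .
\]
With mean-one exponential weights, the maximum total weight is $n(L-m_\star+o(1))$. In both cases $o(1)$ tends to zero in $L^1$.
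\end{cor}

The next corollary shows that the Gibbs measure freezes at $\la_c$. It is proved in Section~\ref{sec:corol}.

\begin{cor}[Freezing and near-optimal solutions]\label{cor:freeze}
Under the assumptions of Theorem~\ref{thm:main}, the following limits hold in probability.
\begin{enumerate}
\item For $\la>1$ and $\varepsilon>0$, we have $\mu_{\la,n}(|\cC_n+p'(\la)|>\varepsilon)\to0$ and $n^{-1}\Ent(\mu_{\la,n})\to\sS(1/\la)^+$. In particular, for $\la\ge\la_c$ the Gibbs measure has entropy $o(n)$ and its samples are asymptotically optimal.
\item For $\varepsilon>0$, let $\al_\varepsilon\in(\al_c,1)$ be the solution of $\al\sS(\al)-\Phi(\al)=m_\star+\varepsilon$. Then
\[
 \frac1n\log\#\{M\in\sM_n:\cC_n(M)\le m_\star+\varepsilon\}\longrightarrow\sS(\al_\varepsilon).
\]
As $\varepsilon\downarrow0$, this limit is asymptotic to $\la_c\varepsilon$.
\end{enumerate}
\end{cor}

\subsection{Related Work}
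The predictions of \cite{MMR04,MMR05} are made for nonnegative costs, and the freezing mechanism is that of Derrida's random energy model \cite{De}. For exponential costs, Frieze and Sorkin \cite{FS} gave bounds for the axial and planar problems. Frankston, Kahn, Narayanan and Park \cite{FKNP} then showed that the axial optimum has order $q^{2-k}$. For unweighted random regular hypergraphs, the vanishing of the entropy is known to locate the threshold for a perfect matching \cite{CFMR}.

For unbounded costs, the leading term of the optimum is known for bipartite assignment \cite{MS,LT} and for several other graph structures \cite{CLTX}. Antunovi\'c \cite{An} found the leading order for permanents of heavy-tailed matrices. The leading term is already determined by the cheapest edge at each vertex. The constant $m_\star$ is the first term that is affected by the matching constraints. We know of no earlier rigorous evaluation of such a constant for three indices.

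Several of our tools are borrowed.
\begin{itemize}
\item Removing correlations by pinning goes back to Montanari \cite{Mo}, and it underlies the Bethe states of Coja-Oghlan and Perkins \cite{CP}.
\item Sampling many replicas from one state is the idea of Subag \cite{Su} and of Chen, Panchenko and Subag \cite{CPS}. We combine it with a first-moment entropy inequality of the type studied in \cite{BBS}.
\item The upper bound is an interpolation in the spirit of Guerra \cite{Gu} and Franz and Leone \cite{FL}. It uses a form of stochastic stability \cite{AC}, and monomers as in \cite{Sh}.
\end{itemize}
The main new ingredient is Lemma~\ref{lem:vertex}. It takes the place of the second-moment optimization, and it needs neither large $k$ nor numerical estimates.

\subsection{Proof Outline}
We work with a model whose Boltzmann weights are exactly $\al$-stable, with $\al=1/\la$. In this model the derivative of $\al\log Z$ in $\al$ is the Gibbs entropy, and the limit $\al\uparrow1$ is governed by $|\sM_n|$. An \emph{upper} bound on the entropy therefore gives a \emph{lower} bound on the free energy.
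\begin{itemize}
\item In Section~\ref{sec:vertex} we reveal the matching on an arbitrary set of vertices. We show that the Bethe entropy of the resulting marginals has mean at most $n\sS(\al)^+$.
\item In Section~\ref{sec:entropy} we reveal a small random set of vertices, and show that the remaining true entropy is at most the Bethe entropy, up to $o(n)$. This gives the lower bound for $\al\ge\al_c$.
\item In Section~\ref{sec:upper} we prove the matching upper bound by imposing the vertex constraints gradually.
\item In Section~\ref{sec:limit} we transfer both bounds to the costs $x_e$. Since the entropy vanishes at $\al_c$, this also identifies the ground state and the frozen branch.
\end{itemize}

\subsection{Notation}
We write $\Ent$ for Shannon entropy, $u^+=\max(u,0)$, and $\avg_{e\ni v}=D^{-1}\sum_{e\ni v}$. Note that $|V|=kn$ and $|E|=nD$. For $x\in[0,1]$ put
\[
 h(x)=-x\log x-(1-x)\log(1-x),\qquad \varphi(x)=-x\log x+(k-1)(1-x)\log(1-x),
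\]
so that $\varphi(x)=-kx\log x-(k-1)h(x)$. Entropies are computed with the disorder fixed, while $\E$ averages over all randomness. Implied constants may depend on $k$, $\al$, the cost law, and any parameter shown as a subscript. We use Mecke's equation and its multivariate form \cite[Theorems~4.1 and~4.4]{LP}.

\section{The vertex calculation}\label{sec:vertex}

\subsection{The stable model}
Take a Poisson process on $E\times(0,\infty)$ with intensity $D^{-1}\mathrm d\xi$ on each fibre. We call its points $i=(e_i,\xi_i)$ \emph{atoms}, and write $i\ni v$ when $v\in e_i$. For $\al\in(0,1)$ set
\[
 w_i=\xi_i^{-1/\al},\qquad W_e=\sum_{i:\,e_i=e}w_i .
\]
Let $S$ be the positive stable variable with $\E e^{-sS}=e^{-s^\al}$. We recall that $\log S$ has moments of all orders, that $\E\log S=\gamma(1/\al-1)$, and that $\Pp(S>s)\sim s^{-\al}/\Gamma(1-\al)$ as $s\to\infty$. Since $\int_0^\infty(1-e^{-s\xi^{-1/\al}})\dd\xi=\Gamma(1-\al)s^\al$, for all constants $A_e\ge0$ we have
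\begin{equation}\label{eq:stable}
 W_e\stackrel{\mathrm d}=\bigl(\Gamma(1-\al)/D\bigr)^{1/\al}S,\qquad
 \sum_{i\ni v}w_iA_{e_i}\stackrel{\mathrm d}=\Bigl(\Gamma(1-\al)\avg_{e\ni v}A_e^\al\Bigr)^{1/\al}S .
\end{equation}

A \emph{configuration} is a set $\sigma$ of atoms that covers every vertex exactly once, and $\sigma_v$ is its atom at $v$. Define
\[
 Z=Z(\al)=\sum_\sigma\prod_{i\in\sigma}w_i=\sum_{M\in\sM_n}\prod_{e\in M}W_e .
\]
Let $\mu$ be the corresponding Gibbs measure on configurations, and let $\pi_i=\mu(i\in\sigma)$. Put
\[
 \Phi_n(\al)=\frac\al n\,\E\log Z(\al),\qquad s_n(\al)=\frac1n\,\E\Ent(\mu).
\]

\subsection{An inequality at one vertex}
In the next lemma, $Y$ plays the role of the partition function expanded at $v$, and $X$ is the part of it that is compatible with some event.

\begin{lem}[Vertex inequality]\label{lem:vertex}
Fix $v$ and constants $0\le B_e\le A_e$ for $e\ni v$, with the $A_e$ not all zero. Put
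\[
 Y=\sum_{i\ni v}w_iA_{e_i},\qquad X_i=w_iB_{e_i},\qquad X=\sum_{i\ni v}X_i .
\]
For edges with $A_e>0$ let $p_e=A_e^\al/\sum_{e'}A_{e'}^\al$ and $\ell_e=B_e/A_e$. Then
\begin{equation}\label{eq:vertex}
 \E\Bigl[\frac XY\sum_{i\ni v}\varphi\Bigl(\frac{X_i}X\Bigr)\Bigr]\le\sS(\al)^+\sum_ep_e\ell_e ,
\end{equation}
where the left side is read as zero if all $B_e$ vanish. If $B=A$ and $y_i=X_i/X$, then
\begin{equation}\label{eq:HB}
 -\E\sum_{i\ni v}y_i\log y_i=\sH(\al),\qquad-\E\sum_{i\ni v}(1-y_i)\log(1-y_i)=\sB(\al).
\end{equation}
\end{lem}

\begin{proof}
Assume that some $B_e$ is positive. Multiply $A$ and $B$ by a common factor so that $\Gamma(1-\al)\avg_eA_e^\al=1$. Then $\E e^{-sY-tX}=e^{-\Psi(s,t)}$, where
\[
 \Psi(s,t)=s^\al U(t/s),\qquad U(r)=\sum_ep_e(1+r\ell_e)^\al .
\]
The left side of \eqref{eq:vertex} is $E_1-(k-1)E_2$, with
\[
 E_1=\E\sum_i\frac{X_i}Y\log\frac X{X_i},\qquad E_2=\E\sum_i\frac{X-X_i}Y\log\frac X{X-X_i}.
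\]
Insert $1/Y=\int_0^\infty e^{-sY}\dd s$ and $\log(b/a)=\int_0^\infty(e^{-ta}-e^{-tb})\dd t/t$. Then use Mecke's equation to separate atom $i$ from the other atoms. In $E_1$, atom $i$ contributes $\partial_t\Psi$ and the others contribute $e^{-s^\al}-e^{-\Psi}$. In $E_2$, atom $i$ contributes $\Psi-s^\al$ and the others contribute $e^{-\Psi}\partial_t\Psi$. All integrands are nonnegative, so
\[
 E_1=\iint\partial_t\Psi\,(e^{-s^\al}-e^{-\Psi})\,\frac{\mathrm ds\dd t}t,\qquad
 E_2=\iint(\Psi-s^\al)\,e^{-\Psi}\partial_t\Psi\,\frac{\mathrm ds\dd t}t .
\]
Substitute $t=rs$, so that $\partial_t\Psi=s^{\al-1}U'(r)$, and integrate over $s$. This gives
\begin{equation}\label{eq:E12}
 E_1=\frac1\al\int_0^\infty\frac{U-1}U\,U'\,\frac{\mathrm dr}r,\qquad
 E_2=\frac1\al\int_0^\infty\frac{U-1}{U^2}\,U'\,\frac{\mathrm dr}r .
\end{equation}
If $B=A$, then $U=(1+r)^\al$. In that case \eqref{eq:HB} follows from Dirichlet's formula $\psi(y)-\psi(x)=\int_0^\infty((1+r)^{-x}-(1+r)^{-y})\dd r/r$.

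In general, $U$ increases strictly from $1$ to $\infty$. Use $u=U(r)$ as the variable of integration, and define
\[
 \vartheta(u)=\frac{U(r)^{1/\al}-1}r .
\]
Since $\al<1$, the power mean $r\mapsto U(r)^{1/\al}$ is concave. At $r=0$ it has value $1$ and slope $\sum_ep_e\ell_e$. Hence $\vartheta$ is nonincreasing and $0\le\vartheta\le\sum_ep_e\ell_e$. As $1/r=\vartheta(u)/(u^{1/\al}-1)$, comparison with the case $B=A$, where $\vartheta\equiv1$, shows that
\begin{equation}\label{eq:finite}
 E_1\le\sH(\al)\sum_ep_e\ell_e,\qquad E_2\le\sB(\al)\sum_ep_e\ell_e .
\end{equation}
Both terms are thus finite, and
\[
 E_1-(k-1)E_2=\frac1\al\int_1^\infty\frac{u-1}{u^2(u^{1/\al}-1)}\,(u-k+1)\,\vartheta(u)\dd u .
\]
By monotonicity, $(u-k+1)\vartheta(u)\le(u-k+1)\vartheta(k-1)$ for every $u>1$. With $\vartheta\equiv1$ the right side of the last display equals $\sS(\al)$. Therefore $E_1-(k-1)E_2\le\vartheta(k-1)\sS(\al)$, which proves \eqref{eq:vertex}.
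\end{proof}

For $P\subseteq V$, sample $\sigma$ from $\mu$ and let $\tau=(\sigma_u)_{u\in P}$. We say that the vertices of $P$ are \emph{pinned}. Write $\mu^\tau$ for the conditional law of $\sigma$ given $\tau$, and $\pi_i^\tau$ for its marginals. The sum $\sum_i\varphi(\pi_i^\tau)$ is the \emph{Bethe entropy} of $\mu^\tau$.

\begin{prop}[Bethe entropy after pinning]\label{prop:pinned}
For every fixed $P\subseteq V$, we have $\E\sum_i\varphi(\pi_i^\tau)\le n\,\sS(\al)^+$.
\end{prop}

\begin{proof}
Each atom contains $k$ vertices, so it suffices to show that $\E\sum_{i\ni v}\varphi(\pi_i^\tau)\le\sS(\al)^+$ for each $v$. Condition on the atoms that avoid $v$. For $e\ni v$, let $A_e$ be the total weight of the configurations of $V\setminus e$. The $A_e$ are then constants, they are not all zero, and $Z=Y$.

If an atom of $\tau$ contains $v$, then every $\pi_i^\tau$ with $i\ni v$ is $0$ or $1$, and the sum vanishes. For any other value of $\tau$, let $B_e^\tau$ be the total weight of the configurations of $V\setminus e$ that contain the atoms of $\tau$. With the corresponding $X_i^\tau$ and $X^\tau$, this value has probability $X^\tau/Y$, and $\pi_i^\tau=X_i^\tau/X^\tau$.

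Different values of $\tau$ correspond to disjoint sets of configurations, so $\sum_\tau B_e^\tau\le A_e$. Hence $\sum_\tau\sum_ep_e\ell_e^\tau\le1$. Now sum \eqref{eq:vertex} over $\tau$. The sum converges absolutely by \eqref{eq:finite}.
\end{proof}

\subsection{From entropy to pressure}
Given an integer $R\ge2$, call an atom \emph{heavy} if $\pi_i>1/R$, and \emph{light} otherwise. Each vertex lies in fewer than $R$ heavy atoms, and there are at most $Rn$ heavy atoms in all.

\begin{lem}\label{lem:basic}
For $\al\in(0,1)$ the following hold.
\begin{enumerate}
\item[(a)] $\E\Ent(\sigma_v)=\sH(\al)$ for every $v$, and $s_n(\al)\le\sH(\al)$.
\item[(b)] $\E\sum_{i\ \mathrm{light}}h(\pi_i)=n\,\epsilon(R)$, where $\epsilon(R)$ depends only on $\al$ and $R$, and tends to zero as $R\to\infty$.
\item[(c)] $\Phi_n(\al)\ge\Phi(\al)-\int_\al^1(s_n-\sS)^+\dd\al'-o(1)$, and the integrand is at most $k-1$.
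\item[(d)] $\E\sum_i\pi_i\log(1+\xi_i)=O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
With $A_e$ as in the previous proof, $\pi_i=w_iA_{e_i}/Y$ for $i\ni v$. So \eqref{eq:HB} gives the first claim in (a). Every edge contains $k$ vertices, so Shearer's inequality gives $\Ent(\mu)\le k^{-1}\sum_v\Ent(\sigma_v)$. This is the second claim.

Given the $A_e$, the nonzero numbers $w_iA_{e_i}$ form a Poisson process with intensity proportional to $w^{-1-\al}\mathrm dw$. Thus the ranked marginals at $v$ have a law that depends only on $\al$, namely the Poisson--Dirichlet law \cite{PY}. By \eqref{eq:HB}, $\E\sum_{i\ni v}h(\pi_i)=\sH+\sB<\infty$. Dominated convergence proves (b).

For fixed atoms,
\begin{equation}\label{eq:derivative}
 \frac{\mathrm d}{\mathrm d\al}\bigl(\al\log Z(\al)\bigr)=\log Z(\al)+\frac1\al\sum_i\pi_i\log\xi_i=\Ent(\mu).
\end{equation}
Hence $(\Phi_n-\Phi)(\al)=(\Phi_n-\Phi)(\al_1)-\int_\al^{\al_1}(s_n-\sS)$ for $\al<\al_1<1$. The inequality between the arithmetic and geometric means, together with \eqref{eq:stable}, gives
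\[
 \Phi_n(\al_1)\ge\frac{\al_1}n\log|\sM_n|+\log\Gamma(1-\al_1)-\log D .
\]
Let $\al_1\uparrow1$ with $n$ fixed. Since $\Phi(\al_1)-\log\Gamma(1-\al_1)\to1-k$, we get
\[
 \liminf_{\al_1\uparrow1}\,(\Phi_n-\Phi)(\al_1)\ge\frac1n\log|\sM_n|-\log D+k-1\ge-o(1),
\]
by \eqref{eq:count}. By (a), $s_n-\sS\le(k-1)\sB\le k-1$. This proves (c).

Finally, \eqref{eq:derivative}, (a) and (c) give $\E\sum_i\pi_i\log\xi_i=n(\al s_n-\Phi_n)\le O(n)$. Also $\E\sum_i(\log(1/\xi_i))^+=n$. These two bounds imply (d).
\end{proof}

\section{The entropy of a pinned state}\label{sec:entropy}
From now on, $P$ contains each vertex independently with probability $t\in(0,1)$, independently of everything else. The pinned data $\tau$ now include $P$.

\subsection{Decorrelation along edges}
For $y\in[0,1]^V$ define
\[
 T_v(y)=\avg_{e\ni v}\prod_{u\in e\setminus v}y_u,\qquad
 \widehat T_v(y)=t^{1-k}\avg_{e\ni v}\one\{e\setminus v\subseteq P\}\prod_{u\in e\setminus v}y_u .
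\]
Then $\E\widehat T_v(y)=T_v(y)$. The terms of two edges are independent unless the edges meet outside $v$. By \eqref{eq:host}, each edge at $v$ meets at most $k\delta D$ edges at $v$ in this way. Hence
\begin{equation}\label{eq:sample}
 \E|\widehat T_v(y)-T_v(y)|\le\sqrt{k\delta t^{1-k}} .
\end{equation}

Let $\bar\sigma$ be the set of heavy atoms of $\sigma$. Let $\bar\sigma_v=\sigma_v$ if $\sigma_v$ is heavy, and $\bar\sigma_v=*$ otherwise. Let $\mathrm{tv}_e$ be the total variation distance, under $\mu^\tau$, between the law of $(\bar\sigma_u)_{u\in e}$ and the product of its marginals.

\begin{lem}[Decorrelation]\label{lem:pin}
For fixed $t$ and $R$, we have $D^{-1}\sum_e\E\,\mathrm{tv}_e=o(n)$.
\end{lem}

\begin{proof}
Fix the atoms and a vertex $u$. For $Q\subseteq V$, let $\Lambda(Q)\in[0,\log R]$ be the conditional entropy of $\bar\sigma_u$ given $(\sigma_v)_{v\in Q}$. Choose $e\ni u$ uniformly. The law of $P\cup(e\setminus u)$ has density $\widehat T_u(\mathbf 1)$ with respect to the law of $P$. So \eqref{eq:sample} gives
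\[
 \E\bigl[\Lambda(P)-\Lambda(P\cup(e\setminus u))\bigr]\le\sqrt{k\delta t^{1-k}}\,\log R=o(1).
\]
The left side is the mutual information between $\bar\sigma_u$ and $(\sigma_v)_{v\in e\setminus u}$ given $\tau$, averaged over $e\ni u$.

By the chain rule, the relative entropy of $(\bar\sigma_u)_{u\in e}$ with respect to the product of its marginals is at most the sum of these mutual informations over $u\in e$. Its average over all $nD$ edges therefore tends to zero. Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Counting many replicas}

\begin{prop}[Bethe bound]\label{prop:bethe}
For fixed $\al$ and $t$, we have $\E\Ent(\mu^\tau)\le\E\sum_i\varphi(\pi_i^\tau)+o(n)$.
\end{prop}

\begin{proof}
Fix $R$ and a large integer $K$. We bound the entropy of $K$ independent samples of $\bar\sigma$ by a first-moment count. The point is that the costs of locating the atoms are paid once, while the entropy is counted $K$ times.

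\emph{A first moment.}
Consider any $K$-tuple of sets of atoms, each set consisting of pairwise disjoint atoms. Let $J$ be their union, and suppose that each vertex lies in at most $R$ atoms of $J$. For $i\in J$, let $I(i)\subseteq[K]$ list the sets that contain $i$. For a vertex $v$, let $\Pi_v=\{I(i):i\in J,\ i\ni v\}$. This is a family of at most $R$ disjoint nonempty subsets of $[K]$.

For such a family $\Pi$, let $\widehat H(\Pi)$ be the entropy of the probability vector formed by the numbers $|I|/K$, $I\in\Pi$, and the leftover mass. Put
\[
 \mathsf q(\Pi)=(K+1)^{-R}e^{-K\widehat H(\Pi)} .
\]
The families can be encoded injectively by words in $\{0,\dots,R\}^K$. These words have at most $(K+1)^R$ empirical distributions, and there are at most $e^{K\widehat H}$ words with a given empirical distribution of entropy $\widehat H$. Hence $\sum_\Pi\mathsf q(\Pi)\le1$.

For nonempty $I\subseteq[K]$, let $V_I=\{v:I\in\Pi_v\}$. Let $d_I(v)$ be the number of edges of $G_n$ that contain $v$ and lie inside $V_I$, and let $d_I(e)=\sum_{v\in e}d_I(v)$. Give the tuple the weight
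\[
 \cW=\prod_v\mathsf q(\Pi_v)\prod_{i\in J}\frac{D}{(1+\xi_i)^2\,d_{I(i)}(e_i)} .
\]
A tuple is specified by the families $\Pi_v$, a perfect matching $M_I$ of each $V_I$, and distinct atoms on the edges of these matchings. By the multivariate Mecke equation,
\[
 \E\sum_{\text{tuples}}\cW=\sum_{(\Pi_v)}\prod_v\mathsf q(\Pi_v)\prod_I\Bigl(\sum_{M_I}\prod_{e\in M_I}\frac1{d_I(e)}\Bigr)\le1 .
\]
To see that each bracket is at most one, repeatedly take the first uncovered vertex $v$ of $V_I$ and choose one of its $d_I(v)$ edges uniformly. This procedure outputs $M_I$ with probability at least $\prod_{e\in M_I}d_I(e)^{-1}$.

Now take the tuple $(\bar\sigma^1,\dots,\bar\sigma^K)$, where the $\sigma^r$ are independent samples from $\mu^\tau$. Any law on tuples has entropy at most the mean of $-\log\cW$ plus $\log\sum\cW$. By Jensen's inequality, $\E\log\sum\cW\le0$. Therefore
\begin{equation}\label{eq:code}
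 K\,\E\Ent(\bar\sigma\mid\tau)\le K\,\E\sum_v\widehat H(\Pi_v)+knR\log(K+1)
 +\E\sum_{i\in J}\Bigl[2\log(1+\xi_i)+\log\frac{d_{I(i)}(e_i)}D\Bigr].
\end{equation}

\emph{Vertices and costs.}
The quantity $\widehat H(\Pi_v)$ is the entropy of the empirical law of $\bar\sigma_v^1,\dots,\bar\sigma_v^K$. By concavity, its conditional mean is at most the entropy of $\sigma_v$ under $\mu^\tau$. Thus
\begin{equation}\label{eq:stars}
 \E\sum_v\widehat H(\Pi_v)\le-k\,\E\sum_i\pi_i^\tau\log\pi_i^\tau .
\end{equation}
The atoms of $J$ are heavy, so $\sum_{i\in J}\log(1+\xi_i)\le R\sum_i\pi_i\log(1+\xi_i)$. This has mean $O_R(n)$ by Lemma~\ref{lem:basic}(d).

\emph{Edges.}
Write $\Pp^\tau$ for probability given the atoms and $\tau$. For nonempty $I$ and any vertex $u$,
\[
 \Pp^\tau(u\in V_I)=\sum_{i\ni u\ \mathrm{heavy}}(\pi_i^\tau)^{|I|}(1-\pi_i^\tau)^{K-|I|}\le Re^{-Kh(|I|/K)} .
\]
Let $c(I)$ be the $(k-1)$st power of the right side. The events $\{u\in V_I\}$ depend only on the variables $\bar\sigma_u^r$. Hence, for $v\in e$,
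\[
 \Pp^\tau(e\subseteq V_I)\le\Pp^\tau(v\in V_I)\,c(I)+K\,\mathrm{tv}_e .
\]
Each pair $(v,I)$ with $I\in\Pi_v$ comes from exactly one atom of $J$, and $|\Pi_v|\le R$. By Lemma~\ref{lem:pin},
\[
 \E\sum_{i\in J}\frac{d_{I(i)}(e_i)}{D\,c(I(i))}=\E\sum_v\avg_{e\ni v}\sum_{I\ne\varnothing}\frac{\one\{e\subseteq V_I\}}{c(I)}\le knR+o(n).
\]
Put $I(i)=\varnothing$ for heavy atoms outside $J$. For each heavy $i$, the size $|I(i)|$ is binomial with parameters $K$ and $\pi_i^\tau$. The conditional mean of $h(\pi_i^\tau)-h(|I(i)|/K)$ is the mean relative entropy of the empirical frequency with respect to $\pi_i^\tau$. It is at most the mean chi-square distance, which is at most $1/K$. The inequality $\log y\le\log c+y/c$ now gives
\begin{equation}\label{eq:edges}
 \E\sum_{i\in J}\log\frac{d_{I(i)}(e_i)}D\le-(k-1)K\,\E\sum_{i\ \mathrm{heavy}}h(\pi_i^\tau)+O_R(n)+o(n).
\end{equation}

\emph{Conclusion.}
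By subadditivity, $\E\Ent(\mu^\tau)\le\E\Ent(\bar\sigma\mid\tau)+\E\sum_{i\ \mathrm{light}}h(\pi_i^\tau)$. By concavity of $h$ and Lemma~\ref{lem:basic}(b), the last term is at most $n\epsilon(R)$. Insert \eqref{eq:stars} and \eqref{eq:edges} into \eqref{eq:code}, divide by $K$, and recall that $\varphi(x)=-kx\log x-(k-1)h(x)$. We obtain
\[
 \E\Ent(\mu^\tau)\le\E\sum_i\varphi(\pi_i^\tau)+kn\,\epsilon(R)+O_R\Bigl(\frac{n\log K}K\Bigr)+o(n).
\]
Let $n\to\infty$, then $K\to\infty$, and then $R\to\infty$.
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
For $\al\in[\al_c,1)$, we have $\liminf_n\Phi_n(\al)\ge\Phi(\al)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(a), revealing $\tau$ removes at most $tkn\,\sH(\al)$ from the mean entropy. Propositions~\ref{prop:pinned} and~\ref{prop:bethe} therefore give $\limsup_ns_n(\al)\le\sS(\al)^++tk\,\sH(\al)$. Letting $t\downarrow0$ shows that $(s_n-\sS)^+\to0$ pointwise on $[\al_c,1)$. Apply Lemma~\ref{lem:basic}(c) and bounded convergence.
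\end{proof}

\section{Monomers and the upper bound}\label{sec:upper}
For $0<z\le1$ and edge weights $\mathbf w=(\mathbf w_e)$, define
\[
 Z_z(\mathbf w)=\sum_Mz^{k(n-|M|)}\prod_{e\in M}\mathbf w_e ,
\]
where $M$ runs over all matchings of $G_n$. Note that $Z\le Z_z(W)$.

\subsection{A stability estimate}
The following lemma says that averages over the edges at a vertex cannot detect independent signs placed on the vertices.

\begin{lem}\label{lem:stability}
Let $(\beta_v)_{v\in V}$ be independent, centered and bounded by one in absolute value. Let $y\in[0,1]^V$ be any random vector on the same probability space. Then for every $t\in(0,1)$,
\[
 \Bigl|\E\sum_v\beta_vT_v(y)\Bigr|\le kn\Bigl(\sqrt{2t}+\sqrt{k\delta t^{1-k}}\Bigr).
\]
In particular, the left side is $o(n)$, uniformly in the joint law of $\beta$ and $y$.
\end{lem}

\begin{proof}
Rounding the coordinates of $y$ independently to $0$ or $1$, with the correct means, preserves the expectation. So assume that $y\in\{0,1\}^V$. Take $P$ independent of $(\beta,y)$. By \eqref{eq:sample}, replacing each $T_v(y)$ by $\min(\widehat T_v(y),1)$ costs at most the second term.

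Given $P$, the new vector of coefficients depends only on the restriction of $y$ to $P$. It therefore lies in a fixed set of at most $2^{|P|}$ points of $[0,1]^V$. For each such point $c$, the sum $\sum_v\beta_vc_v$ is sub-Gaussian with variance proxy $kn$. The mean of the largest of these sums is at most $\sqrt{2kn|P|}$, and $\E|P|=tkn$. The same argument applies to $-\beta$.
\end{proof}

\subsection{Imposing the constraints}

\begin{prop}[Upper bound]\label{prop:upper}
For every $\al\in(0,1)$,
\[
 \limsup_{z\downarrow0}\,\limsup_{n\to\infty}\,\frac\al n\,\E\log Z_z(W)\le\Phi(\al).
\]
\end{prop}

\begin{proof}
Put $\kappa=\Gamma(1-\al)\Gamma(1+\al)/\al$. For $r\ge0$,
\begin{equation}\label{eq:kappa}
 \int_0^\infty\log(1+r\xi^{-1/\al})\dd\xi=\kappa r^\al,\qquad
 \int_0^\infty\frac{r\xi^{-1/\al}}{1+r\xi^{-1/\al}}\dd\xi=\al\kappa r^\al .
\end{equation}
Let $y_*=(\al\kappa)^{-1/k}$, and fix $z\in(0,1]$.

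\emph{Hard and soft vertices.}
Give each vertex a state $\zeta_v$, which is either ``hard'' or a number $y\in[0,y_*]$. A hard vertex has $g_v(0)=z$, $g_v(1)=1$ and $g_v(j)=0$ for $j\ge2$. A vertex in state $y$ has $g_v(j)=y^{j/\al}$, with $0^0=1$. Define
\[
 Z[\zeta]=\sum_\sigma\prod_{i\in\sigma}w_i\prod_vg_v(\deg_\sigma v),
\]
where $\sigma$ now runs over all finite sets of atoms. Write $\langle\cdot\rangle$ for the corresponding Gibbs average. If all vertices are hard, then $Z[\zeta]=Z_z(W)$. If all are in state $y_*$, then $Z[\zeta]=\prod_i(1+y_*^{k/\al}w_i)$, and \eqref{eq:kappa} gives $\E\log Z[\zeta]=n\kappa y_*^k=n/\al$.

Let $\eta_u(\sigma)=z^{-1}\one\{\deg_\sigma u=0\}$ if $u$ is hard, and $\eta_u(\sigma)=y^{1/\al}$ if $u$ is in state $y$. This is the factor by which $g_u$ changes when an atom is added at $u$. It is bounded by $N_z=\max(1/z,y_*^{1/\al})$. Put
\[
 r_{v,e}=\Bigl\langle\prod_{u\in e\setminus v}\eta_u\Bigr\rangle,\qquad\Delta_v=\avg_{e\ni v}r_{v,e}^\al\le N_z^{k-1}.
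\]

\emph{Changing one state.}
Suppose the states are random, independent of each other and of the atoms. Let $\E_{v,s}$ denote expectation with $\zeta_v$ set to $s$, and put $\cF_v(s)=\E_{v,s}\log Z[\zeta]$. When $\zeta_v=0$, the atoms at $v$ play no role. Making $v$ hard then multiplies the partition function by $z+\sum_{i\ni v}w_ir_{v,e_i}$. By \eqref{eq:stable},
\begin{equation}\label{eq:hard}
 \cF_v(\mathrm{hard})-\cF_v(0)=\E_{v,0}f_z(\Delta_v),\qquad f_z(\Delta):=\E\log\bigl(z+(\Gamma(1-\al)\Delta)^{1/\al}S\bigr).
\end{equation}
When $\zeta_v=y>0$, we have $\partial_y\log Z[\zeta]=(\al y)^{-1}\langle\deg_\sigma v\rangle$. An additional atom of weight $w$ on $e\ni v$ is used with odds $wy^{1/\al}r_{v,e}$. Mecke's equation and \eqref{eq:kappa} give $\E_{v,y}\langle\deg_\sigma v\rangle=\al\kappa y\,\E_{v,y}\Delta_v$. Hence
\begin{equation}\label{eq:soft}
 \cF_v(y)-\cF_v(0)=\kappa\int_0^y\E_{v,y'}\Delta_v\dd y' .
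\end{equation}
In particular, changing one state changes the mean of $\log Z[\zeta]$ by $O_z(1)$. Set $\chi(z)=\sup_{\Delta\ge0}\{f_z(\Delta)-\kappa y_*\Delta\}$. Subtracting \eqref{eq:soft} from \eqref{eq:hard} gives
\begin{equation}\label{eq:switch}
 \cF_v(\mathrm{hard})-\cF_v(y_*)\le\chi(z)+\kappa\int_0^{y_*}\bigl(\E_{v,0}\Delta_v-\E_{v,y}\Delta_v\bigr)\dd y .
\end{equation}

\emph{Interpolation.}
Fix a small $\varepsilon>0$, and let $\rho\in[0,1]$. Choose each state independently as follows. It is $0$ with probability $\varepsilon$, and uniform on $(0,y_*)$ with probability $\varepsilon$. It is hard with probability $(1-2\varepsilon)\rho$, and $y_*$ otherwise. Put $\beta_v=\one\{\zeta_v=0\}-\one\{\zeta_v\in(0,y_*)\}$, which is centered. The integral in \eqref{eq:switch} equals $y_*\varepsilon^{-1}\E[\beta_v\Delta_v]$.

We claim that $\sum_v\E[\beta_v\Delta_v]=o(n)$, uniformly in $\rho$. For an integer $j\ge1$, take $j$ independent Gibbs samples $\sigma^1,\dots,\sigma^j$ and set $y_u=\prod_{l\le j}(\eta_u(\sigma^l)/N_z)$. Then
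\[
 \avg_{e\ni v}r_{v,e}^j=N_z^{j(k-1)}\langle T_v(y)\rangle .
\]
So Lemma~\ref{lem:stability} proves the claim with $r^\al$ replaced by any polynomial in $r$. Uniform approximation of $r^\al$ on $[0,N_z^{k-1}]$ proves the claim itself.

It follows that
\[
 \frac{\mathrm d}{\mathrm d\rho}\E\log Z[\zeta]=(1-2\varepsilon)\sum_v\bigl(\cF_v(\mathrm{hard})-\cF_v(y_*)\bigr)\le(1-2\varepsilon)kn\chi(z)+o(n).
\]
At $\rho=0$ and $\rho=1$, the mean of $\log Z[\zeta]$ is within $O_z(\varepsilon n)$ of $n/\al$ and $\E\log Z_z(W)$ respectively. Integrate over $\rho$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. This gives
\[
 \limsup_n\frac\al n\,\E\log Z_z(W)\le1+k\al\chi(z).
\]

As $z\downarrow0$, the continuous functions $f_z$ decrease to $f_0$. Since $f_1(\Delta)=O(\log\Delta)$ at infinity, the suprema may be restricted to one compact interval. Hence $\chi(z)\downarrow\chi(0)$. The supremum at $z=0$ is attained at $\Delta=(\al\kappa y_*)^{-1}$, and
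\[
 \al\chi(0)=-\log\bigl(\Gamma(1+\al)y_*\bigr)-1+\gamma(1-\al).
\]
Since $y_*^{-k}=\Gamma(1-\al)\Gamma(1+\al)$, we obtain $1+k\al\chi(0)=\Phi(\al)$.
\end{proof}

\section{The limiting pressure}\label{sec:limit}
Fix $\al\in[\al_c,1)$ and put $\la=1/\al$. Propositions~\ref{prop:lower} and~\ref{prop:upper} show that $\Phi_n(\al)\to\Phi(\al)$. It remains to pass from the stable weights to the costs $x_e$.

\subsection{Expensive atoms}
We first show that very expensive atoms carry a negligible part of the cost.

\begin{lem}\label{lem:ui}
We have $\displaystyle\lim_{T\to\infty}\limsup_{n\to\infty}\frac1n\,\E\sum_{i:\,\log\xi_i>T}\pi_i\log\xi_i=0$.
\end{lem}

\begin{proof}
Write $\sum'$ for a sum over the atoms with $\log\xi_i>T$. Deleting these atoms from $\sigma\sim\mu$ gives a random partial matching, whose entropy is at least $\Ent(\mu)-\sum'h(\pi_i)$. Use its law as a test measure in the Gibbs variational principle for $Z_z(W)$, and compare with \eqref{eq:derivative}. This gives
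\[
 \frac1\al{\sum}'\pi_i\log\xi_i\le\log Z_z(W)-\log Z+{\sum}'h(\pi_i)+k\log(1/z){\sum}'\pi_i .
\]
By Lemma~\ref{lem:basic}(d), $\E\sum'\pi_i=O(n/T)$. For a heavy atom, $h(\pi_i)\le(1+\log R)\pi_i$. So Lemma~\ref{lem:basic}(b) gives $\E\sum'h(\pi_i)\le n\epsilon(R)+O_R(n/T)$.

Divide by $n$, and let $n\to\infty$ and then $T\to\infty$. Finally let $R\to\infty$ and $z\downarrow0$, using Propositions~\ref{prop:lower} and~\ref{prop:upper}.
\end{proof}

\subsection{Coupling the costs}
Put $L=\log D$ and $g_e=-\al\log W_e$, so that $W_e=e^{-\la g_e}$. By \eqref{eq:stable}, the distribution function $G$ of $g_e-L$ does not depend on $n$. It is continuous and strictly increasing, and $G(y)\sim e^y$ as $y\to-\infty$. In particular,
\begin{equation}\label{eq:gtail}
 D\,\Pp(g_e\le y)=O(e^y)\qquad\text{uniformly in $y$ and $n$.}
\end{equation}
We realize the costs as $C_e=F^{-1}(G(g_e-L))$. Then $x_e=X_n(g_e)$ for a deterministic nondecreasing function $X_n$.

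\begin{lem}\label{lem:quantile}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $X_n(g)\to g$ locally uniformly.
\item[(b)] $X_n(g)=O(1+|g|)$, uniformly for $g\le L$.
\item[(c)] For each $\eta\in(0,1)$, we have $X_n(g)\ge(1-\eta)\min(g,L)-O_\eta(1)$, uniformly for $g\ge0$.
\item[(d)] $\E x_e^+=O(L)$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app}.

\subsection{The pressure formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $1<\la\le\la_c$ and $\al=1/\la$.

\emph{Upper bound.}
Put $\mathbf w_e=e^{-\la x_e}$ and fix $z$. As a function of one edge weight $w$, the sum $Z_z$ is proportional to $1+wr$ for some $0\le r\le z^{-k}$. The quantity $|\log((1+wr)/(1+w'r))|$ is nondecreasing in $r$. Changing the weights one at a time therefore gives
\[
 |\log Z_z(\mathbf w)-\log Z_z(W)|\le\sum_e\bigl|\log(1+z^{-k}\mathbf w_e)-\log(1+z^{-k}W_e)\bigr| .
\]
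We claim that the right side has mean $o(n)$. Fix $T\ge1$, and use \eqref{eq:gtail} in each of the following ranges.
\begin{itemize}
\item Edges with $|g_e|\le T$ contribute $o(n)$, by Lemma~\ref{lem:quantile}(a).
\item For $g_e<-T$, both logarithms are $O_z(|g_e|)$ by Lemma~\ref{lem:quantile}(b). These edges contribute $O_z(nTe^{-T})$.
\item Choose $\eta$ so that $\la'=(1-\eta)\la>1$. For $g_e>T$, both logarithms are $O_z(e^{-\la'\min(g_e,L)})$ by Lemma~\ref{lem:quantile}(c). These edges contribute $O_z(ne^{-(\la'-1)T})$ once $L\ge T$.
\end{itemize}
Letting $T\to\infty$ proves the claim. By the Efron--Stein inequality and \eqref{eq:gtail},
\[
 \operatorname{Var}\log Z_z(W)\le\sum_e\E\log^2(1+z^{-k}W_e)=O_z(n).
\]
Since $\cZ_n(\la)\le Z_z(\mathbf w)$, Proposition~\ref{prop:upper} now gives
\begin{equation}\label{eq:up}
 \E\bigl(p_n(\la)-\la\Phi(\al)\bigr)^+\longrightarrow0 .
\end{equation}

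\emph{Lower bound.}
Let $\nu_e=\sum_{i:e_i=e}\pi_i$ be the probability that $e$ is used in the stable model. By Jensen's inequality,
\[
 \log\cZ_n(\la)\ge\log Z-\la\sum_e\nu_e(x_e-g_e)^+ .
\]
We show that the last sum has mean $o(n)$. Every atom $i$ on $e$ satisfies $g_e\le\log\xi_i$. So Lemma~\ref{lem:ui} implies that
\[
 \Theta_n(T):=\frac1n\,\E\sum_e\nu_eg_e\one\{g_e>T\}\qquad\text{satisfies}\qquad\lim_{T\to\infty}\limsup_n\Theta_n(T)=0 .
\]
Edges with $|g_e|\le T$ contribute $o(n)$, because $\sum_e\nu_e=n$. Edges with $g_e<-T$ contribute $O(nTe^{-T})$, as above. Edges with $T<g_e\le L$ contribute $O(n\Theta_n(T))$, by Lemma~\ref{lem:quantile}(b).

For the edges with $g_e>L$, note that $\bar\nu_e(g)=\E[\nu_e\mid g_e=g]$ is nonincreasing in $g$. By Lemma~\ref{lem:quantile}(d),
\[
 \E\bigl[\nu_ex_e^+\one\{g_e>L\}\bigr]=O\bigl(L\,\bar\nu_e(L)\bigr).
\]
On the other hand,
\[
 \E\bigl[\nu_eg_e\one\{L-1<g_e\le L\}\bigr]\ge(L-1)\bigl(G(0)-G(-1)\bigr)\bar\nu_e(L).
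\]
So these edges also contribute $O(n\Theta_n(T))$, once $L>T+1$. Letting $T\to\infty$ and using Proposition~\ref{prop:lower}, we get $\liminf_n\E p_n(\la)\ge\la\Phi(\al)$. Together with \eqref{eq:up}, this proves convergence in $L^1$ for $1<\la\le\la_c$.

\emph{The ground state and the frozen branch.}
Let $m_n=\min_M\cC_n(M)$. For $1<\la<\la_c$ we have $e^{-\la_cnm_n}\le\cZ_n(\la_c)\le e^{-(\la_c-\la)nm_n}\cZ_n(\la)$. Hence
\[
 -\frac{p_n(\la_c)}{\la_c}\le m_n\le\frac{p_n(\la)-p_n(\la_c)}{\la_c-\la}.
\]
The left side tends to $-\Phi(\al_c)$ in $L^1$. As $n\to\infty$ and then $\la\uparrow\la_c$, the right side tends to $\al_c\sS(\al_c)-\Phi(\al_c)=-\Phi(\al_c)$. Thus $m_n\to m_\star$ in $L^1$. Finally, for $\la\ge\la_c$,
\[
 -\la m_n\le p_n(\la)\le\frac\la{\la_c}\,p_n(\la_c),
\]
and both sides tend to $\la\Phi(\al_c)$ in $L^1$.
\end{proof}

\section{Proof of Corollary~\ref{cor:freeze}}\label{sec:corol}
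\begin{proof}
Put $m(\la)=-p'(\la)$ and $\al=1/\la$. Then $m(\la)=\al\sS(\al)-\Phi(\al)$ for $\la\le\la_c$, and $m(\la)=m_\star$ for $\la\ge\la_c$. Thus $p$ is continuously differentiable, and $p(\la)+\la m(\la)=\sS(\al)^+$.

Each $p_n$ is convex, so $p_n'(\la)\to p'(\la)$ in probability. The entropy limit follows from $n^{-1}\Ent(\mu_{\la,n})=p_n(\la)-\la p_n'(\la)$. For small real $r$,
\[
 \frac1n\log\sum_M\mu_{\la,n}(M)e^{rn(\cC_n(M)-m(\la))}\longrightarrow p(\la-r)-p(\la)-rm(\la),
\]
and the limit is $o(|r|)$. Chernoff's inequality proves the concentration in the first part.

On $[\al_c,1)$, the function $\sS=\sB\,(\sH/\sB-k+1)$ has positive derivative. So $\al\sS(\al)-\Phi(\al)$ has derivative $\al\sS'(\al)>0$ there, and it increases from $m_\star$ to $\infty$. This shows that $\al_\varepsilon$ is well defined and continuous in $\varepsilon$, and that $\sS(\al_\varepsilon)\sim\varepsilon/\al_c$ as $\varepsilon\downarrow0$.

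Let $N_n$ be the number of matchings with $\cC_n\le m_\star+\varepsilon$. With $\la=1/\al_\varepsilon$, we have
\[
 \frac1n\log N_n\le p_n(\la)+\la(m_\star+\varepsilon)\longrightarrow\sS(\al_\varepsilon).
\]
For the reverse bound, take $0<\varepsilon'<\varepsilon$, $\la'=1/\al_{\varepsilon'}$ and $0<\eta<\varepsilon-\varepsilon'$. With probability tending to one, the set $\{|\cC_n-m_\star-\varepsilon'|\le\eta\}$ has $\mu_{\la',n}$-measure at least $1/2$. In that case
\[
 N_n\ge\tfrac12\exp\bigl(n[p_n(\la')+\la'(m_\star+\varepsilon'-\eta)]\bigr).
\]
Let $n\to\infty$, then $\eta\downarrow0$, and then $\varepsilon'\uparrow\varepsilon$.
\end{proof}

\section{Conclusion and Discussion}
For costs satisfying \eqref{eq:tail}, the multi-index assignment problem has the replica-symmetric free energy until its entropy vanishes, and it is frozen from then on. The limit depends on the hypergraph only through $k$. In particular, the axial problem, Latin squares and Steiner triple systems share one ground-state constant.

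We have not evaluated the constant for minimizing nonnegative costs of finite pseudodimension, which is the setting of the original calculation in \cite{MMR04}. Stability of the weights enters the lower bound in two essential places. It makes the law of the marginals at a vertex explicit, and it reduces Lemma~\ref{lem:vertex} to the concavity of a power mean. A substitute for that lemma would be the natural next step. We have also not identified the law of the overlap of two Gibbs samples in the frozen phase.

\appendix
\section{Appendix}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:quantile}]
Let $Q(s)=F^{-1}(e^{-s})$, a nonincreasing function. Integrating \eqref{eq:tail} gives $-\log F(x)\sim c|x|^\theta/\theta$ as $x\to-\infty$. Hence $Q$ is continuously differentiable for large $s$, and for some $c'>0$,
\[
 |Q'(s)|=\frac{F(Q(s))}{f(Q(s))}\sim c's^{1/\theta-1},\qquad|Q(s)|\sim\theta s\,|Q'(s)| .
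\]
We have $b_n=Q(L)$ and $a_n=|Q'(L)|$. Therefore
\[
 X_n(g)=\frac{Q(s_g)-Q(L)}{|Q'(L)|},\qquad s_g:=-\log G(g-L).
\]
For $g\le L$, we have $s_g=L-g+O(1)$ and $s_g\ge-\log G(0)>0$. The error term tends to zero as $g-L\to-\infty$. This proves (a).

Since $\theta\ge1$, for large $n$ we have $|Q'(s)|\le4|Q'(L)|$ for all $s\ge L/2$. This proves (b) when $s_g\ge L/2$. If $s_g<L/2$ and $g\le L$, then $g\ge L/2-O(1)$, and
\[
 0\le X_n(g)\le\frac{O(1)+|Q(L)|}{|Q'(L)|}=O(L).
\]
So (b) holds in this case too. The same estimate together with $\E|C|<\infty$ gives (d).

For (c), monotonicity allows us to assume that $0\le g\le L$. If $s_g>L$, then $g=O(1)$ and (b) applies. Otherwise, use $\theta\ge1$ to choose $s_\eta$ such that $|Q'(s)|\ge(1-\eta)|Q'(L)|$ whenever $s_\eta\le s\le L$. Then
\[
 X_n(g)\ge(1-\eta)\bigl(L-\max(s_g,s_\eta)\bigr)\ge(1-\eta)g-O_\eta(1).\qedhere
\]
\end{proof}

\end{document}
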